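\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\atm}{\mathcal{A}}
\newcommand{\Rt}{R\llbracket t\rrbracket}

\begin{document}

\title[Bireversible automata for lamplighter groups]{A short proof of the Skipper--Steinberg theorem on lamplighter groups and bireversible automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the automaton of multiplication by $r(1-at)/(1-bt)$ over a finite commutative ring $R$, with $r$ a unit, is bireversible and generates $R^+\wr\Z$ exactly when $a$, $b$ and $a-b$ are units. We also rederive the list of abelian groups $R^+$ that occur. No structure theory of finite rings is needed. The necessity of the condition on $a-b$, which Skipper and Steinberg proved for $R=\Z/n\Z$, is obtained for every $R$.
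\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lamplighter groups entered the theory of automaton groups when Grigorchuk and \.Zuk generated $\Z/2\Z\wr\Z$ by an automaton with two states~\cite{GZ01}. Those states can be read as affine maps of a power series ring~\cite{GNS00}, and in this way Silva and Steinberg obtained $A\wr\Z$ for every non-trivial finite abelian group $A$~\cite{SiS05}. Their automata are not bireversible. Bireversible ones were found later, by Bondarenko, D'Angeli and Rodaro for $A=\Z/3\Z$~\cite{BDR16} and by Ahmed and Savchuk for $A=(\Z/2\Z)^2$~\cite{AS19}.

Following work over fields announced by Bondarenko and Savchuk, Skipper and Steinberg~\cite{SkS20} studied the minimal automaton $\atm_f$ of multiplication by
\begin{equation}\label{eq:series}
f=r\,\frac{1-at}{1-bt},\qquad r\in R^\times,\quad a,b\in R,
\end{equation}
where $R$ is a non-zero finite commutative ring with additive group $R^+$ and unit group $R^\times$. Their main theorem says that \emph{$\atm_f$ is bireversible and generates a group isomorphic to $R^+\wr\Z$ exactly when $a,b,a-b\in R^\times$}. They complement it by showing that a finite abelian group underlies a ring with such elements $a,b$ exactly when no $\Z/2^i\Z$ occurs just once in its primary decomposition. They prove that the condition on $a-b$ is necessary when $R=\Z/n\Z$, and state the general case as an expectation. (We refer throughout to the arXiv version of their paper.)

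Other constructions have appeared since. Francoeur~\cite{Fra23} realized every $A\wr\Z$, with $A$ non-trivial, finite and abelian, by a bireversible automaton. He uses series with coefficients in $\operatorname{End}(A\times A)$, and $|A|^2$ letters instead of $|A|$. Nowak, Oliynyk and Prokhorchuk~\cite{NOP23} used wreath recursions to analyze an automaton on $|A|$ letters, which is bireversible for $|A|$ odd. Over finite fields, lamplighter groups also occur among the affine arithmetic groups for which Caprace and Vast construct bireversible automata~\cite{CV26}. These results do not include the criterion above for a general ring.

In this paper we prove both theorems of Skipper and Steinberg, with the necessity statement for every $R$. We keep the framework of affine maps from~\cite{GNS00,SiS05,SkS20} and, as in~\cite{Fra23}, we map the wreath product onto the automaton group. The simplification lies in three steps.

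The first is the linear independence of the powers of $f$. In~\cite{SkS20} one splits $R$ into local rings, so that $a$ or $b$ becomes a unit, then clears denominators and evaluates at a zero or pole of $f$; the proof in~\cite{Fra23} also evaluates at a pole. We expand in powers of $f-r$ and read off one coefficient. The second is the restriction on $R^+$, derived in~\cite{SkS20} from a divisibility theorem for finite local rings. We use only that a group of order two has no automorphism besides the identity. The third is the construction of the rings, where the trinomial $z^d-z+1$ replaces finite fields and Galois rings. The necessity of $a-b\in R^\times$ then costs only a count in a finite abelian quotient. The one structure theorem that these proofs use is the decomposition of a finite abelian group into cyclic groups.

Section~\ref{sec:automata} fixes the terminology. The main theorem is proved in Section~\ref{sec:series}, and the additive groups are determined in Section~\ref{sec:rings}. Section~\ref{sec:examples}, on which nothing else depends, recovers the main results of~\cite{NOP23} and~\cite{Fra23} as examples.

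\section{Automata}\label{sec:automata}

Our conventions are those of~\cite{SkS20}; a general reference is~\cite{Nek05}. An \emph{automaton} $\atm$ consists of a finite set $Q$ of states, a finite alphabet $X$ and, for each $q\in Q$ and $x\in X$, one edge
\[
q\xrightarrow{\ x\,\mid\,\lambda(q,x)\ }\delta(q,x),
\]
with output $\lambda(q,x)\in X$ and next state $\delta(q,x)\in Q$. The states act on the set $X^\omega$ of infinite words by the unique maps $\lambda_q$ satisfying
\[
\lambda_q(xw)=\lambda(q,x)\,\lambda_{\delta(q,x)}(w)\qquad(x\in X,\ w\in X^\omega).
\]

If every map $x\mapsto\lambda(q,x)$ permutes $X$, then $\atm$ is \emph{invertible}. In that case the $\lambda_q$ generate a group $\G(\atm)$ of permutations of $X^\omega$, and exchanging the two labels on every edge gives the \emph{inverse automaton} $\atm^{-1}$. An invertible automaton is \emph{reversible} if every map $q\mapsto\delta(q,x)$ permutes $Q$, and \emph{bireversible} if both it and its inverse are reversible.

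Let $\tau$ be a permutation of $X^\omega$ that preserves lengths of longest common prefixes, so that it also acts on finite words. Its \emph{state} $\tau|_v$ at a finite word $v$ is defined by $\tau(vw)=\tau(v)\,\tau|_v(w)$. When $\tau$ has finitely many states, they form the \emph{minimal automaton} of $\tau$, in which $\tau|_v$ reads $x$, writes $\tau|_v(x)$ and moves to $\tau|_{vx}$.

\section{Affine maps and lamplighter groups}\label{sec:series}

All rings are commutative with $1\neq0$. Fix a finite ring $R$, and note that multiplication by an element of $R$ is injective if and only if that element is a unit. We identify a word $x_0x_1\cdots\in R^\omega$ with the series $\sum x_it^i\in\Rt$. The letter $x$ followed by the word $g$ is then $x+tg$.

Throughout this section $f$ is the unit of $\Rt$ given by~\eqref{eq:series}, and $\atm_f$ is the minimal automaton of $g\mapsto fg$. Put $c=r(b-a)$ and $h=c/(1-bt)$, so that
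\begin{equation}\label{eq:fh}
f=r+th,\qquad h=c+bth.
\end{equation}
For $s\in R$, define $\tau_s(g)=fg+sh$. We begin by deriving the description of $\atm_f$ given in~\cite{SkS20}.

\begin{proposition}\label{prop:states}
The states of $\atm_f$ are the maps $\tau_s$ with $s\in R$, and its edges are
\begin{equation}\label{eq:edges}
\tau_s\xrightarrow{\ x\,\mid\,rx+cs\ }\tau_{bs+x}.
\end{equation}
There are $|R|$ distinct states if and only if $a-b\in R^\times$.
\end{proposition}

\begin{proof}
By~\eqref{eq:fh},
\[
\tau_s(x+tg)=(r+th)x+tfg+s(c+bth)=(rx+cs)+t\,\tau_{bs+x}(g).
\]
Hence every state of $\tau_0$ is some $\tau_s$, each $\tau_s$ is the state of $\tau_0$ at the letter $s$, and the edges are as claimed. Finally, $\tau_s=\tau_{s'}$ if and only if $cs=cs'$.
\end{proof}

The next lemma is the familiar injectivity of a formal change of variable. It will supply all the linear independence that we need.

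\begin{lemma}\label{lem:lowest}
Let $u=u_0+u_1t+\cdots\in\Rt$ with $u_1\in R^\times$. Then $p(u)\neq0$ for every non-zero polynomial $p\in R[z]$.
\end{lemma}

\begin{proof}
Write $p=\sum_{j\geq k}p_j(z-u_0)^j$ with $p_j\in R$ and $p_k\neq0$. The coefficient of $t^k$ in $p(u)$ is $p_ku_1^k\neq0$.
\end{proof}

We write the lamplighter group $R^+\wr\Z=\bigl(\bigoplus_{\Z}R^+\bigr)\rtimes\Z$ as
\[
W=R[z,z^{-1}]\rtimes\Z,\qquad (p,n)(p',n')=(p+z^np',\,n+n').
\]
The elements $(s,1)$ with $s\in R$ generate $W$, since $(s,1)(0,1)^{-1}=(s,0)$ and conjugation by $(0,1)$ multiplies the first coordinate by $z$.

\begin{theorem}\label{thm:lamplighter}
The groups $\G(\atm_f)$ and $R^+\wr\Z$ are isomorphic if and only if $a-b\in R^\times$.
\end{theorem}

\begin{proof}
Suppose that $a-b\in R^\times$. Let $(p,n)\in W$ act on $\Rt$ by
\[
g\longmapsto f^ng+p(f)h.
\]
This is a group action in which $(s,1)$ acts as $\tau_s$, so it maps $W$ onto $\G(\atm_f)$. Since $c$ is a unit, $h$ is a unit and Lemma~\ref{lem:lowest} applies to $f=r+ct+\cdots$. As $f$ is invertible, it follows that no non-zero Laurent polynomial vanishes at $f$. If $(p,n)$ acts trivially, then taking $g=0$ gives $p(f)=0$, and taking $g=1$ gives $f^n-1=0$. Thus $p=0$ and $n=0$, and so $W\cong\G(\atm_f)$.

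Conversely, suppose that $\G(\atm_f)\cong W$, and let $m=|R|$. The homomorphism $(p,n)\mapsto(p(1),\,n\bmod m)$ maps $W$ onto $B=R^+\times\Z/m\Z$. So $B$, an abelian group of order $m^2$ and exponent $m$, is a quotient of $\G(\atm_f)$. But $\G(\atm_f)$ is generated by $\tau_0$ and the group $T=\{\tau_s\tau_0^{-1}:s\in R\}$ of translations by elements of $Rh$. The image of $\tau_0$ in $B$ has order at most $m$, whence $m^2\leq m|T|$. The maps $\tau_s$ are therefore distinct, and $a-b\in R^\times$ by Proposition~\ref{prop:states}.
\end{proof}

\begin{theorem}\label{thm:reversible}
Assume that $a-b\in R^\times$. Then reversibility of $\atm_f$ is equivalent to $b\in R^\times$, and reversibility of $\atm_f^{-1}$ is equivalent to $a\in R^\times$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:states} we may identify $\tau_s$ with $s$. The edge leaving $s$ with input $x$ and output $y=rx+r(b-a)s$ ends at
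\[
bs+x=as+r^{-1}y.
\]
So the letter $x$ acts on the states of $\atm_f$ by $s\mapsto bs+x$, and the letter $y$ acts on the states of $\atm_f^{-1}$ by $s\mapsto as+r^{-1}y$. The first map is a permutation exactly when $b$ is a unit, and the second exactly when $a$ is.
\end{proof}

Theorems~\ref{thm:lamplighter} and~\ref{thm:reversible} together give the main theorem.

\begin{corollary}\label{cor:main}
The following are equivalent.
\begin{enumerate}
\item The automaton $\atm_f$ is bireversible and $\G(\atm_f)\cong R^+\wr\Z$.
\item The elements $a$, $b$ and $a-b$ all lie in $R^\times$.
\end{enumerate}
\end{corollary}

\begin{remark}
The powers of $z-r$ also show that $\G(\atm_f)$ is transitive on the words of each length when $a-b\in R^\times$, another result of~\cite{SkS20}. The element $(s(z-r)^k,0)$ acts as translation by $st^kh^{k+1}$. It fixes the first $k$ letters of a word and adds $sc^{k+1}$, an arbitrary element of $R$, to the next. One word can thus be turned into another letter by letter.
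\end{remark}

\section{Rings with two units whose difference is a unit}\label{sec:rings}

We now determine the groups $A\wr\Z$ that Corollary~\ref{cor:main} produces. Write a non-trivial finite abelian group $A$ as a direct sum of cyclic groups of prime power order and, for $i\geq1$, let $m_i$ be the number of summands of order $2^i$.

\begin{theorem}\label{thm:rings}
The group $A$ is the additive group of a ring with elements $a,b$ such that $a$, $b$ and $a-b$ are units if and only if no $m_i$ equals $1$.
\end{theorem}

\begin{proof}
Let $R$ be such a ring. No $R$-module has exactly two elements: on such a module every unit acts as the identity, so $a-b$ would act both as the identity and as zero. Now consider the ideals
\[
J_i=\{x\in2^iR:2x=0\}\qquad(i\geq0).
\]
A summand of order $2^j$ contributes a group of order two to $J_i$ if $j>i$, and the remaining summands contribute nothing. Hence the $R$-module $J_{i-1}/J_i$ has $2^{m_i}$ elements, and $m_i\neq1$.

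Conversely, the property in question passes to direct products of rings. It is therefore enough to treat $A=\Z/n\Z$ with $n$ odd, and $A=(\Z/n\Z)^d$ with $d\geq2$. In the first case take $R=\Z/n\Z$, $a=2$ and $b=1$. In the second take
\[
R=(\Z/n\Z)[z]/(z^d-z+1),
\]
which is free of rank $d$ over $\Z/n\Z$. Let $a$ be the class of $z$ and let $b=1$. Then $a(1-a^{d-1})=1$, so $a$ is a unit, and so is $a-b=a^d$.
\end{proof}

Combining this with Proposition~\ref{prop:states} and Corollary~\ref{cor:main}, for $r=1$, we obtain the following.

\begin{corollary}
If no $m_i$ equals $1$, then $A\wr\Z$ is generated by a bireversible automaton with $|A|$ states and $|A|$ letters.
\end{corollary}

\begin{remark}
The ingredients of the proof of Theorem~\ref{thm:rings} are classical. The quotients $J_{i-1}/J_i$ are the ones that define the Ulm invariants~\cite{Kap54}, and adjoining a root of a monic polynomial with unit values at $0$ and $1$ is the usual way to make both $a$ and $a-1$ invertible. Moreover, multiplication by $ab^{-1}$ is a fixed-point-free automorphism of $R^+$, and the condition on the $m_i$ is known to characterize the finite abelian groups that have one. See~\cite{Sen23} for a sharper statement, and~\cite{Gro68} for early work on such automorphisms.
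\end{remark}

\begin{remark}
As noted in~\cite{SkS20}, the finite rings of Theorem~\ref{thm:rings} are those without an ideal of index two. One direction was shown in the proof. For the other, the Chinese remainder theorem gives an element $a$ congruent to neither $0$ nor $1$ modulo any maximal ideal, and we take $b=1$.
\end{remark}

\section{Examples}\label{sec:examples}

Let $A$ be any non-trivial finite abelian group, and let $R$ be a product of rings $\Z/n\Z$ with $R^+\cong A$.

\begin{example}
Take $f=(1-2t)/(1-t)$, so that $a=2$, $b=r=1$ and $c=-1$. If the state $\tau_{-s}$ is renamed $s$, the edges~\eqref{eq:edges} become
\[
s\xrightarrow{\ x\,\mid\,s+x\ }s-x.
\]
This is the automaton of~\cite{NOP23}. By Theorems~\ref{thm:lamplighter} and~\ref{thm:reversible} it is reversible and generates $A\wr\Z$. It is bireversible exactly when $2\in R^\times$, that is, when $|A|$ is odd.
\end{example}

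\begin{example}
Lemma~\ref{lem:lowest} also yields Francoeur's theorem~\cite{Fra23} that $A\wr\Z$ is always generated by a bireversible automaton. We use his idea of taking pairs as letters, with a variant of his automaton. The states are the elements of $R$, the alphabet is $R^2$, and the edges are
\[
s\xrightarrow{\ (x_1,x_2)\,\mid\,(x_2+s,\,x_1)\ }s+x_1.
\]
This automaton is invertible. It is bireversible because $x_1$ can be read from either label.

View infinite words as column vectors in $\Rt^2$, let $e$ be the first standard basis vector, and put
\[
u=\frac{t}{1-t},\qquad v=\frac{1}{1-t}\,e,\qquad
F=\begin{pmatrix}u&1\\1&0\end{pmatrix}\in\mathrm{GL}_2(\Rt).
\]
The maps $\sigma_s(g)=Fg+sv$ satisfy
\[
\sigma_s\bigl((x_1,x_2)+tg\bigr)=(x_2+s,\,x_1)+t\,\sigma_{s+x_1}(g),
\]
so the state $s$ acts as $\sigma_s$. Letting $(p,n)$ act by $g\mapsto F^ng+p(F)v$ therefore maps $W$ onto the automaton group. An element $(p,n)$ of the kernel has $p(F)e=0$ and $(F^n-1)e=0$. Since $F$ is invertible, the kernel is trivial provided that $p(F)e\neq0$ for every non-zero $p\in R[z]$.

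For $k\geq0$ we have $F^ke=(P_k(u),P_{k-1}(u))$, where $P_{-1}=0$, $P_0=1$ and $P_{k+1}=zP_k+P_{k-1}$. As $P_k$ is monic of degree $k$, the first coordinate of $p(F)e$ is the value at $u$ of a polynomial with the same leading coefficient as $p$. It is non-zero by Lemma~\ref{lem:lowest}. Hence the automaton generates $A\wr\Z$.
\end{example}

\begin{thebibliography}{NOP23}

\bibitem[AS19]{AS19}
E.~Ahmed and D.~Savchuk,
\emph{The lamplighter group of rank two generated by a bireversible automaton},
Comm. Algebra \textbf{47} (2019), 3340--3354.

\bibitem[BDR16]{BDR16}
I.~Bondarenko, D.~D'Angeli and E.~Rodaro,
\emph{The lamplighter group $\Z_3\wr\Z$ generated by a bireversible automaton},
Comm. Algebra \textbf{44} (2016), 5257--5268.

\bibitem[CV26]{CV26}
P.-E.~Caprace and J.~Vast,
\emph{Ascending chains of irreducible lattices, bi-reversible automata and affine arithmetic groups},
arXiv:2607.14856.

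\bibitem[Fra23]{Fra23}
D.~Francoeur,
\emph{Bireversible automata generating lamplighter groups},
Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2206.04633.

\bibitem[GNS00]{GNS00}
R.~I.~Grigorchuk, V.~V.~Nekrashevych and V.~I.~Sushchanskii,
\emph{Automata, dynamical systems, and groups},
Proc. Steklov Inst. Math. \textbf{231} (2000), 128--203.

\bibitem[G\.Z01]{GZ01}
R.~I.~Grigorchuk and A.~\.Zuk,
\emph{The lamplighter group as a group generated by a 2-state automaton, and its spectrum},
Geom. Dedicata \textbf{87} (2001), 209--244.

\bibitem[Gro68]{Gro68}
F.~Gross,
\emph{Some remarks on groups admitting a fixed-point-free automorphism},
Canad. J. Math. \textbf{20} (1968), 1300--1307.

\bibitem[Kap54]{Kap54}
I.~Kaplansky,
\emph{Infinite abelian groups},
University of Michigan Press, Ann Arbor, 1954.

\bibitem[Nek05]{Nek05}
V.~Nekrashevych,
\emph{Self-similar groups},
Math. Surveys Monogr. 117, Amer. Math. Soc., Providence, RI, 2005.

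\bibitem[NOP23]{NOP23}
P.~W.~Nowak, A.~Oliynyk and V.~Prokhorchuk,
\emph{On (bi)reversible automata generating lamplighter groups},
arXiv:2308.05808.

\bibitem[Sen23]{Sen23}
P.~Senden,
\emph{The Reidemeister spectrum of finite abelian groups},
Proc. Edinb. Math. Soc. (2023); arXiv:2205.15740.

\bibitem[SiS05]{SiS05}
P.~V.~Silva and B.~Steinberg,
\emph{On a class of automata groups generalizing lamplighter groups},
Internat. J. Algebra Comput. \textbf{15} (2005), 1213--1234.

\bibitem[SkS20]{SkS20}
R.~Skipper and B.~Steinberg,
\emph{Lamplighter groups, bireversible automata, and rational series over finite rings},
Groups Geom. Dyn. \textbf{14} (2020), 567--589; arXiv:1807.00433.

\end{thebibliography}

\end{document}
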